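\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tof}{\mathop{\Longrightarrow}\limits_{f}}
\newcommand{\toi}{\mathop{\Longrightarrow}\limits_{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE STABLE LIMITS FOR OCCUPATION TIME FLUCTUATIONS IN CRITICAL AND LARGE DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\noindent
We give a short proof of the theorem of Bojdecki, Gorostiza and Talarczyk on the occupation time fluctuations of the $(d,\alpha,\beta)$-branching particle system with $0<\beta<1$, Poisson initial state and $d\geq\alpha(1+\beta)/\beta$. The theorem is obtained in full, with its constants, both for finite-dimensional distributions and for space-time random fields. A single computation covers the critical and the large dimensions, the two modes of convergence, and test functions of arbitrary sign. It reduces the problem to the behavior in $L^{1+\beta}$ of the truncated potential of one test function. The only analytic facts needed about the stable density are its scaling and the boundedness of the density and its gradient.

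\section{Introduction}

In the $(d,\alpha,\beta)$-branching particle system, each particle follows the spherically symmetric $\alpha$-stable L\'evy process in $\R^d$, $0<\alpha\leq2$, for an exponential time with parameter $V$. It is then replaced, at its current position, by a random number of particles with generating function
\begin{equation}\label{gf}
s+\frac{(1-s)^{1+\beta}}{1+\beta},\qquad 0<s<1 .
\end{equation}
Different particles act independently. We take $0<\beta<1$, so the offspring law has mean one and infinite variance. The initial configuration is Poisson, with Lebesgue measure $\lambda$ as its intensity. If $N_s$ is the counting measure of the particles alive at time $s$, then $EN_s=\lambda$, and the object of study is
\begin{equation}\label{XT}
X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\lambda)\,ds,\qquad t\geq0,
\end{equation}
as $T\to\infty$, where $F_T$ is a deterministic norming.

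Bojdecki et al (2007b) showed that for $d\geq\alpha(1+\beta)/\beta$ the limit is a $(1+\beta)$-stable process with stationary independent increments. In the {\it critical dimension}, $d=\alpha(1+\beta)/\beta$, it is a random multiple of $\lambda$. In {\it large dimensions}, $d>\alpha(1+\beta)/\beta$, it is distribution-valued. Our purpose is to give a simpler proof of this theorem.

Limits at a single time had been found by Iscoe (1986) for superprocesses and by Dawson et al (2001) for particle systems. Functional limits for $\beta=1$ are in Bojdecki et al (2006a, 2006b), and the range $\alpha/\beta<d<\alpha(1+\beta)/\beta$ is the subject of Bojdecki et al (2007a). The theorem was later extended to the system in equilibrium by Mi{\l}o\'s (2009), and to inhomogeneous Poisson states by Bojdecki et al (2009), who build on the original method. We are not aware of an earlier simplification of that method. It handles the two ranges of $d$ separately, and in the critical dimension it needs a long analysis of the main term as well as remainder estimates taken from Bojdecki et al (2007a).

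Like the earlier proofs, ours starts from the nonlinear integral equation of the system and compares its solution with the linear part, an idea already present in Iscoe (1986). The simplification comes from estimating the solution at each fixed time in the norm of $L^{1+\beta}(\R^d)$. The truncated potential operator $G_T$ maps $L^1\cap L^\infty$ into this space with at most a logarithmic loss, while the nonlinear correction is smaller than the linear part by a power of $T$. One bound on $G_T$ therefore removes the correction in all the dimensions considered. Moreover, replacing $T$ by $aT$ in $G_T$ has a negligible effect, and this removes the time dependence of the test function. What is left is to find the asymptotics of $G_T\varphi$ for a single function $\varphi$. As no comparison of signs is needed, we can work with characteristic functions throughout.

Several ingredients have precedents. Characteristic functions were used for this system in the tightness proof of Bojdecki et al (2007a, Proposition 3.3), and for supercritical systems by Marks and Mi{\l}o\'s (2018) and Ren et al (2019). Young's inequality is applied to the nonlinear remainder in Bojdecki et al (2007a). Identity (\ref{gt}) below is an integrated form, for the kernel alone, of the use of L'H\^opital's rule in Bojdecki et al (2007b). No result of these papers is assumed.

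The theorem is stated in Section 2 and proved in Section 3. Section 4 compares the two proofs and comments on the form of the limits.

\section{Results}

We write $\cS(\R^d)$ for the real Schwartz space, $\cS'(\R^d)$ for its dual, $\langle\ ,\ \rangle$ for the pairing, and $\|\ \|_p$ for the norm of $L^p(\R^d)$. The letter $C$ stands for constants that do not depend on $T$. For $\Phi\in\cS(\R^{d+1})$ we put $\Phi_t=\Phi(\cdot,t)$.

Weak convergence of the finite-dimensional distributions of $\cS'(\R^d)$-valued processes is denoted by $\tof$. The second mode of convergence comes from Bojdecki et al (1986).

\begin{definition}
{\rm Given $\tau>0$ and an $\cS'(\R^d)$-valued c\`adl\`ag process $Z$, let $\widetilde Z$ be the random element of $\cS'(\R^{d+1})$ with
$$\langle\widetilde Z,\Phi\rangle=\int_0^\tau\langle Z(t),\Phi_t\rangle\,dt .$$
We write $Z_T\toi Z$ if $\widetilde Z_T$ converges in law to $\widetilde Z$ for every $\tau>0$.}
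\end{definition}

Let $p_t$ be the density with Fourier transform $e^{-t|y|^\alpha}$, and put
$$\cT_t\varphi=p_t*\varphi,\qquad G_t\varphi=\int_0^t\cT_r\varphi\,dr,\qquad G\varphi=\int_0^\infty\cT_r\varphi\,dr .$$

\begin{theorem}[Bojdecki et al, 2007b]\label{main}
Let $0<\beta<1$ and write $q=1+\beta$.

\noindent
(a) If $d>\alpha q/\beta$ and $F_T=T^{1/q}$, then $X_T\toi X$ and $X_T\tof X$ as $T\to\infty$. Here $X$ is the $q$-stable process in $\cS'(\R^d)$ with stationary independent increments such that, for $\varphi\in\cS(\R^d)$ and $t\geq0$,
\begin{equation}\label{lima}
Ee^{i\langle X(t),\varphi\rangle}=\exp\Big\{-K^qt\int_{\R^d}|G\varphi(x)|^q\Big(1-i(\sgn G\varphi(x))\tan\frac{\pi q}2\Big)dx\Big\},
\end{equation}
with $K=\big(-\frac Vq\cos\frac{\pi q}2\big)^{1/q}$.

\noindent
(b) If $d=\alpha q/\beta$ and $F_T=(T\log T)^{1/q}$, then $X_T\toi K_1\lambda\xi$ and $X_T\tof K_1\lambda\xi$ as $T\to\infty$. Here $\xi$ is the real L\'evy process with
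\begin{equation}\label{limb}
Ee^{iz\xi_t}=\exp\Big\{-t|z|^q\Big(1-i(\sgn z)\tan\frac{\pi q}2\Big)\Big\},\qquad z\in\R,\ t\geq0,
\end{equation}
and
$$K_1=\Big(-VA\cos\frac{\pi q}2\Big)^{1/q},\qquad A=\int_{\R^d}\Big(\int_0^1p_r(x)\,dr\Big)^\beta p_1(x)\,dx .$$
\end{theorem}

\begin{remarks}\label{rem}
{\rm Two general facts about nuclear spaces will be quoted, both in the last step of the proof.

\noindent
(1) {\it L\'evy's continuity theorem.} Let $\mathcal N$ be a nuclear Fr\'echet space, such as $\cS(\R^{d+1})$ or $\cS(\R^d)^k$. If the characteristic functionals of a sequence of laws on $\mathcal N'$ converge pointwise to a functional that is continuous at $0$, then the sequence converges weakly to a law with that characteristic functional (Fernique, 1967, Boulicaut, 1973; see also Bierm\'e et al, 2018).

\noindent
(2) Every infinitely divisible law on $\cS'(\R^d)$ is the law at time $1$ of a c\`adl\`ag L\'evy process in $\cS'(\R^d)$ (Fonseca-Mora, 2020). This serves only to show that the process $X$ in (a) exists.}
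\end{remarks}

\section{Proofs}

Let $T\geq3$. Put $\ell_T=1$ in case (a) and $\ell_T=(\log T)^{1/q}$ in case (b), so that $F_T=T^{1/q}\ell_T$ and $\ell_T\geq1$ in both cases. We write $\|h\|_*=\|h\|_1+\|h\|_\infty$.

Complex powers are principal values. For $u\in L^q(\R^d)$ with $\re u\geq0$ define
$$Q(u)=\frac Vq\int_{\R^d}u(x)^q\,dx .$$
On the closed right half-plane we have $|z^q-z'^q|\leq q(|z|+|z'|)^\beta|z-z'|$, so H\"older's inequality gives
\begin{equation}\label{lip}
|Q(u)-Q(u')|\leq V\big(\|u\|_q+\|u'\|_q\big)^\beta\|u-u'\|_q .
\end{equation}
For real $y$, $(-iy)^q=|y|^q\cos\frac{\pi q}2\,\big(1-i(\sgn y)\tan\frac{\pi q}2\big)$. Hence, if $Z$ denotes $X$ in case (a) and $K_1\lambda\xi$ in case (b), then (\ref{lima}) and (\ref{limb}) say that $Ee^{i\langle Z(t),\varphi\rangle}=e^{tL(\varphi)}$, where
$$L(\varphi)=Q(-iG\varphi)\ \text{ in case (a)},\qquad L(\varphi)=VA\,(-i\langle\lambda,\varphi\rangle)^q\ \text{ in case (b)}.$$

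The first lemma is deterministic, and it contains the only estimates that distinguish the two cases.

\begin{lemma}\label{green}
Let $a>0$, $\|h\|_*<\infty$ and $\varphi\in\cS(\R^d)$. Then
\begin{equation}\label{G1}
\|G_th\|_\infty\leq C\|h\|_*,\qquad \|G_th\|_q\leq C(a)\,\ell_T\|h\|_*\qquad\text{for }0\leq t\leq aT,
\end{equation}
and, as $T\to\infty$,
\begin{gather}
\ell_T^{-1}\|G_{aT}\varphi-G_T\varphi\|_q\to0,\label{G2}\\
Q(-i\ell_T^{-1}G_T\varphi)\to L(\varphi).\label{G3}
\end{gather}
\end{lemma}

\noindent
{\bf Proof.} We have $p_r(x)=r^{-d/\alpha}p_1(r^{-1/\alpha}x)$, and $p_1$ and $\nabla p_1$ are bounded by Fourier inversion. Together with the inequality
\begin{equation}\label{interp}
\|h\|_q^q\leq\|h\|_1\|h\|_\infty^\beta
\end{equation}
this yields
\begin{equation}\label{decay}
\|\cT_rh\|_\infty\leq C(1\wedge r^{-d/\alpha})\|h\|_*,\qquad
\|\cT_rh\|_q\leq C(1\wedge r^{-\gamma})\|h\|_*,
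\end{equation}
where $\gamma=d\beta/(\alpha q)$. Note that $\gamma>1$ in case (a) and $\gamma=1$ in case (b). Integrating in $r$ we get the first bound in (\ref{G1}), since $d>\alpha$. We also get (\ref{G2}), since the norm there is $O(T^{1-\gamma})$.

In case (a) the second bound in (\ref{decay}) is integrable over $(0,\infty)$. This gives the rest of (\ref{G1}) and shows that $G_T\varphi\to G\varphi$ in $L^q$, so (\ref{G3}) follows from (\ref{lip}).

In case (b) let $g_t=\int_1^tp_r\,dr$ for $t\geq1$. Then $g_t^q=q\int_1^tg_r^\beta p_r\,dr$ pointwise. We integrate over $\R^d$ and use scaling, with $\beta-d\beta/\alpha=-1$, to obtain
\begin{equation}\label{gt}
\|g_t\|_q^q=q\int_1^t\bigg[\int_{\R^d}\Big(\int_{1/r}^1p_s(x)\,ds\Big)^\beta p_1(x)\,dx\bigg]\frac{dr}r\sim qA\log t,\qquad t\to\infty .
\end{equation}
Indeed, the bracket increases to $A$, and $A\leq\|p_1\|_\infty^\beta$ by Jensen's inequality. As $G_th=G_1h+g_t*h$ for $t\geq1$, the rest of (\ref{G1}) follows from (\ref{decay}) and Young's inequality.

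Next, the function $\cT_r\varphi-\langle\lambda,\varphi\rangle p_r=\int(p_r(\cdot-y)-p_r)\varphi(y)\,dy$ has $L^1$-norm at most $2\|\varphi\|_1$, and its supremum norm is at most $\|\nabla p_r\|_\infty\int|y||\varphi(y)|\,dy\leq Cr^{-(d+1)/\alpha}$. By (\ref{interp}) its $L^q$-norm is at most $Cr^{-1-1/d}$, which is integrable over $(1,\infty)$. Hence
\begin{equation}\label{mass}
\sup_T\|G_T\varphi-\langle\lambda,\varphi\rangle g_T\|_q<\infty .
\end{equation}
By (\ref{lip}) and (\ref{gt}),
$$Q(-i\ell_T^{-1}G_T\varphi)=\frac Vq(-i\langle\lambda,\varphi\rangle)^q\,\frac{\|g_T\|_q^q}{\log T}+o(1)\to L(\varphi).$$
\hfill$\Box$

\medskip
The second lemma is the standard equation of the system, written for characteristic functions. We include its derivation for completeness.

\begin{lemma}\label{cf}
Let $f_s(x)$, $0\leq s\leq H$, $x\in\R^d$, be a real Borel function with $|f_s|\leq h$, where $\|h\|_*<\infty$. There is a complex Borel function $v_s(x)$ with $\re v_s\geq0$ and $|v_s|\leq G_Hh$ such that, with $R_s=\frac Vqv_s^q-if_sv_s$,
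\begin{gather}
v_s=-\int_s^H\cT_{r-s}(if_r+R_r)\,dr,\label{eqv}\\
E\exp\Big\{i\int_0^H\langle N_r-\lambda,f_r\rangle\,dr\Big\}=\exp\Big\{\int_0^H\langle\lambda,R_r\rangle\,dr\Big\}.\label{eqcf}
\end{gather}
\end{lemma}

\noindent
{\bf Proof.} Let $N^{x,s}$ be the system started at time $s$ from one particle at $x$, and set
$$w_s(x)=E\exp\Big\{i\int_s^H\langle N^{x,s}_r,f_r\rangle\,dr\Big\},\qquad v_s=1-w_s .$$
Then $\re v_s\geq0$ because $|w_s|\leq1$. The branching is critical, so $E\langle N_r^{x,s},h\rangle=\cT_{r-s}h(x)$, and the bound $|v_s|\leq G_Hh$ follows from $|1-e^{iy}|\leq|y|$.

Let $\zeta$ be the stable process started from $x$ at time $s$, and put
$$k(r)=if_r(\zeta_r)-V,\qquad m(r)=Vw_r(\zeta_r)+\tfrac Vqv_r(\zeta_r)^q,$$
$$W(t)=e^{\int_t^Hk}+\int_t^He^{\int_t^rk}\,m(r)\,dr .$$
Formula (\ref{gf}) extends to the closed unit disc. Conditioning on the first branching therefore gives $w_s(x)=EW(s)$, and the Markov property gives $E[W(r)\mid\zeta_r]=w_r(\zeta_r)$ for $s\leq r\leq H$. Along each path $W'=-kW-m$ a.e.\ and $W(H)=1$, so $W(s)=1+\int_s^H(kW+m)\,dr$. Taking expectations we obtain (\ref{eqv}).

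Since $N_0$ is Poisson, $E\exp\{i\int_0^H\langle N_r,f_r\rangle dr\}=\exp\{-\langle\lambda,v_0\rangle\}$. Now (\ref{eqcf}) follows by integrating (\ref{eqv}) over $\R^d$ at $s=0$. All the integrals converge absolutely because $h$ and $G_Hh$ belong to $L^1\cap L^\infty$.
\hfill$\Box$

\medskip
\noindent
{\bf Proof of Theorem \ref{main}.} Fix $\tau>0$, a finite measure $\mu$ on $[0,\tau]$ and $\Phi\in\cS(\R^{d+1})$, and put $\Psi_s=\int_{(s,\tau]}\Phi_t\,\mu(dt)\in\cS(\R^d)$. We will show that
\begin{equation}\label{goal}
\lim_{T\to\infty}E\exp\Big\{i\int\langle X_T(t),\Phi_t\rangle\,\mu(dt)\Big\}=\exp\Big\{\int_0^\tau L(\Psi_s)\,ds\Big\}.
\end{equation}

All the functions $|\Phi_t|$ and $|\Psi_s|$ are bounded by $h(x)=C(1+|x|)^{-d-1}$. By Fubini's theorem, the expectation in (\ref{goal}) is the left side of (\ref{eqcf}) with $H=\tau T$ and $f_r=\Psi_{r/T}/F_T$. Let $v$ and $R$ be given by Lemma \ref{cf}, and set
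$$u_s=T^{1/q}v_{Ts},\qquad b=\ell_T^{-1}G_{\tau T}h,\qquad \rho=\tfrac Vqb^q+hb .$$
By (\ref{G1}), $\|b\|_q+\|b\|_\infty\leq C$, and hence $\|\rho\|_*\leq C$. Since $|v_r|\leq G_{\tau T}h/F_T$ and $q<2$, we have
\begin{equation}\label{bounds}
|u_s|\leq b,\qquad |f_rv_r|\leq T^{-2/q}hb,\qquad |R_r|\leq\rho/T .
\end{equation}
In particular, the exponent on the right side of (\ref{eqcf}) is
\begin{equation}\label{expo}
\int_0^\tau Q(u_s)\,ds+O(T^{1-2/q}),
\end{equation}
and the error term tends to $0$.

Fix $s\in[0,\tau]$. By Fubini's theorem again, the linear part of (\ref{eqv}) at time $Ts$ is $-i$ times
$$\int_{Ts}^{\tau T}\cT_{r-Ts}f_r\,dr=\frac1{F_T}\int_{(s,\tau]}G_{T(t-s)}\Phi_t\,\mu(dt).$$
By (\ref{bounds}), the other part is at most $T^{-1}G_{\tau T}\rho$ in modulus. Therefore
\begin{equation}\label{key}
\big\|u_s+i\ell_T^{-1}G_T\Psi_s\big\|_q\leq\int_{(s,\tau]}\frac{\|G_{T(t-s)}\Phi_t-G_T\Phi_t\|_q}{\ell_T}\,\mu(dt)+T^{-\beta/q}\|G_{\tau T}\rho\|_q .
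\end{equation}
The integrand is bounded by (\ref{G1}) and tends to $0$ by (\ref{G2}). The last term is at most $CT^{-\beta/q}\ell_T$ by (\ref{G1}). So the left side of (\ref{key}) tends to $0$. As $\|u_s\|_q\leq C$, it follows from (\ref{lip}) and (\ref{G3}) that $Q(u_s)\to L(\Psi_s)$, boundedly in $s$. In view of (\ref{expo}), this proves (\ref{goal}).

It remains to identify the right side of (\ref{goal}). The functional $L$ is continuous on $\cS(\R^d)$ and $|L(\varphi)|\leq C\|\varphi\|_*^q$; in case (a) this follows from (\ref{lip}) and (\ref{decay}). By (\ref{goal}) with $\mu=\delta_t$ and Remark \ref{rem}(1), $e^{tL}$ is the characteristic functional of a law on $\cS'(\R^d)$ for every $t\geq0$. So, by Remark \ref{rem}(2), the c\`adl\`ag L\'evy process $Z$ exists. It is $q$-stable because $L(a\varphi)=a^qL(\varphi)$ for $a>0$.

If $\mu$ has finite support, independence of the increments of $Z$ gives
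\begin{equation}\label{Z}
E\exp\Big\{i\int\langle Z(t),\Phi_t\rangle\,\mu(dt)\Big\}=\exp\Big\{\int_0^\tau L(\Psi_s)\,ds\Big\}.
\end{equation}
Passing to the limit in Riemann sums, we see that (\ref{Z}) also holds for Lebesgue measure on $[0,\tau]$, since $t\mapsto\langle Z(t),\Phi_t\rangle$ is c\`adl\`ag and $L$ is continuous.

Now apply Remark \ref{rem}(1) to (\ref{goal}) and (\ref{Z}). Lebesgue measure gives $X_T\toi Z$. For distinct $t_1,\dots,t_k$ the functions $\Phi_{t_1},\dots,\Phi_{t_k}\in\cS(\R^d)$ can be prescribed arbitrarily, so $\mu=\delta_{t_1}+\dots+\delta_{t_k}$ gives $X_T\tof Z$.
\hfill$\Box$

\section{Comments and questions of interpretation}

\subsection{Comparison with the original proof}

The following parts of the proof in Bojdecki et al (2007b) are no longer needed. We refer to the version arXiv:math/0511745.

\begin{itemize}
\item The nonlinear remainder is controlled there by pointwise estimates of Riesz potentials in case (a), and by adapting a chain of convolution estimates from Bojdecki et al (2007a) in case (b). Both are replaced by the last term of (\ref{key}).

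\item In case (b), the time dependence of the test function is removed there by a decomposition of the main term. Its error is estimated through the tail of $p_1$, once for smooth time weights and again for indicators. This is replaced by (\ref{G2}), which amounts to the fact that $\int_T^{aT}dr/r$ does not depend on $T$. All the time weights are handled together by the measure $\mu$.

\item The original computation concerns Laplace transforms and nonnegative test functions. It is written out for products $\varphi(x)\psi(t)$, and a lemma from another paper is used to pass to arbitrary signs. Formula (\ref{goal}) is proved directly for every $\Phi$.
\end{itemize}

\subsection{Spatial and temporal structure of the limits}

Bojdecki et al (2007b, Section 4.1) point out the lack of an explanation for the change of spatial structure at the critical dimension. Lemma \ref{green} gives an analytic one. The limit depends on $\varphi$ only through $\ell_T^{-1}G_T\varphi$, viewed in $L^q$. In large dimensions $G_T\varphi$ converges in $L^q$, and the whole function $G\varphi$ appears in the limit. In the critical dimension $\|g_T\|_q$ diverges, while by (\ref{mass}) the difference between $G_T\varphi$ and $\langle\lambda,\varphi\rangle g_T$ stays bounded. Only $\langle\lambda,\varphi\rangle$ survives the norming.

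The independence of increments comes from (\ref{G2}). It makes $u_s$ depend, in the limit, on $\Psi_s$ alone and not on the values of $\Psi$ at later times.

\subsection{Finite variance and tightness}

The assumption $\beta<1$ makes the error term in (\ref{expo}) vanish. For $\beta=1$ and large dimensions that term is of order one, in agreement with the additional Gaussian component found by Bojdecki et al (2006b). Bojdecki et al (2007b) also ask whether $X_T$ is tight in the $M_1$- or the $S$-topology. This is not part of Theorem \ref{main}, and the present argument does not decide it.

\vspace{1cm}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}
{\large\bf References}

Bierm\'e, H., Durieu, O. and Wang, Y. (2018) Generalized random fields and L\'evy's continuity theorem on the space of tempered distributions, {\it Commun. Stoch. Anal.} 12; arXiv:1706.09326.

Bojdecki, T., Gorostiza, L.G. and Ramaswamy, S. (1986) Convergence of $\cS'$-valued processes and space-time random fields, {\it J. Funct. Anal.} 66, 21--41.

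Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2006a) Limit theorems for occupation time fluctuations of branching systems I: long-range dependence, {\it Stoch. Proc. Appl.} 116, 1--18.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2006b) Limit theorems for occupation time fluctuations of branching systems II: critical and large dimensions, {\it Stoch. Proc. Appl.} 116, 19--35.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007a) A long range dependence stable process and an infinite variance branching system, {\it Ann. Probab.} 35, 500--527.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2007b) Occupation time fluctuations of an infinite-variance branching system in large dimensions, {\it Bernoulli} 13, 20--39; arXiv:math/0511745.

Bojdecki, T., Gorostiza, L.G. and Talarczyk, A. (2009) Occupation times of branching systems with initial inhomogeneous Poisson states and related superprocesses, {\it Electron. J. Probab.} 14, 1328--1371.

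Boulicaut, P. (1973) Convergence cylindrique et convergence \'etroite d'une suite de probabilit\'es de Radon, {\it Z. Wahrsch. Verw. Gebiete} 28, 43--52.

Dawson, D.A., Gorostiza, L.G. and Wakolbinger, A. (2001) Occupation time fluctuations in branching systems, {\it J. Theor. Probab.} 14, 729--796.

Fernique, X. (1967) Processus lin\'eaires, processus g\'en\'eralis\'es, {\it Ann. Inst. Fourier} 17, 1--92.

Fonseca-Mora, C.A. (2020) L\'evy processes and infinitely divisible measures in the dual of a nuclear space, {\it J. Theor. Probab.} 33; arXiv:1701.06630.

Iscoe, I. (1986) A weighted occupation time for a class of measure-valued branching processes, {\it Probab. Th. Rel. Fields} 71, 85--116.

Marks, R. and Mi{\l}o\'s, P. (2018) CLT for supercritical branching processes with heavy-tailed branching law, arXiv:1803.05491.

Mi{\l}o\'s, P. (2009) Occupation time fluctuation limits of infinite variance equilibrium branching systems, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 12; arXiv:0802.0187.

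Ren, Y.-X., Song, R., Sun, Z. and Zhao, J. (2019) Stable central limit theorems for super Ornstein--Uhlenbeck processes, {\it Electron. J. Probab.} 24; arXiv:1903.03751.
\par
\endgroup

\end{document}
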